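\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2cm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bmx}{\mathbf{x}}
\newcommand{\bmX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\deo}{\mathrm{deo}}
\newcommand{\seo}{\mathrm{seo}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bra}[1]{\langle #1 \rangle}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{assumptions}{Assumptions}

\title{Round Trip Rates of Parallel Tempering\\ without Efficient Local Exploration}
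\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parallel tempering runs Markov chains along a ladder of temperatures and swaps their states. Its efficiency is commonly measured by the rate at which states make round trips along the ladder. The known formulae for this rate, the superiority of non-reversible over reversible swapping, and the resulting tuning rules rest on the assumption of efficient local exploration (ELE): every local move returns an independent energy. Practical samplers do not have this property.

We determine the round trip rate without ELE. A homogenization argument shows that, as the number of chains grows, the rate of the non-reversible algorithm is that of a single replica, whatever the local kernels. For mixing kernels we recover the limiting rate $1/(2+2\Lambda)$, where $\Lambda$ is the communication barrier, and the piecewise-deterministic scaling limit. For kernels that mix only within modes the limit is $1/(2\Res)$, where $\Res$ is the resistance of an explicit network on the tree of modes. This can be arbitrarily smaller than the ELE prediction, and it can also be larger. For any fixed number of chains and reversible kernels we give an exact variational formula. It yields dimension-free two-sided bounds, and shows that non-reversible swapping dominates reversible swapping for all positive semi-definite kernels.
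\end{abstract}

\emph{Keywords}: Markov Chain Monte Carlo, Parallel tempering, Homogenization, Scaling limit, Effective resistance.

\section{Introduction}

Parallel tempering \cite{Geyer,HN} is a standard method for sampling multimodal distributions. It runs $N+1$ chains whose targets interpolate between a simple reference distribution and the distribution of interest, and it alternates local moves with swaps between neighbouring chains. A state that travels from the reference to the target may bring a new mode with it. The number of round trips per iteration is therefore a widely used measure of efficiency \cite{KTHT,Lingenheil,Syed}.

The swaps may be proposed on the even and the odd neighbouring pairs in random order, or in strict alternation \cite{Okabe}. Three results of \cite{Syed} explain why the second, non-reversible, scheme is preferred. Its round trip rate is at least that of the reversible scheme. The rate tends to $1/(2+2\Lambda)$ as $N\to\infty$, for an explicit constant $\Lambda$. Finally, the temperature of a given state converges to a piecewise-deterministic Markov process.

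All three results assume \emph{efficient local exploration} (ELE), which says that the energy after a local move is independent of the energy before it. The authors of \cite{Syed} point out that ELE fails in applications, and they report experiments in which their predictions are nevertheless approached as $N$ increases. The later ergodicity theory of \cite{Surjanovic} and the optimal scaling theory of \cite{ARR,RR14,RR25} make the same assumption or a stronger one. To our knowledge it has remained open whether the three results hold for actual local kernels, and what replaces them when the kernels cannot move between modes. Without ELE the temperature of a state is not a Markov process, because each swap depends on the energies left behind by earlier swaps.

A similar obstacle arises for the delayed-acceptance pseudo-marginal random walk, whose acceptance probability depends on a persistent noise variable. In \cite{STG}, following \cite{STRR}, it is overcome by homogenization. The generator is averaged, at stationarity, over a block of iterations that is long for the noise and short for the slow variable. Within the block the noise is coupled to a simpler process whose averages are known. We apply that idea to tempering, with the energies in the role of the noise. Here the noise is produced by all the other chains, which need not mix at all. The simpler process is the one in which every swap is accepted, and in it a state meets a fresh, independent neighbour at every iteration.

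\subsection{Contributions}

For many chains, we show that the round trip rate of the non-reversible algorithm is within $O(N^{-1/6})$ of that of a single replica which meets independent neighbours (Theorem \ref{thm.single}). This holds uniformly over all choices of local kernels. We then compute the limiting rate for kernels that mix within modes, where the modes may split as the temperature falls (Theorem \ref{thm.rate}). With a single mode the limit is $1/(2+2\Lambda)$, and the scaling limit of \cite{Syed} also holds (Theorem \ref{thm.pdmp}). With several modes the ELE formula is wrong in general. None of these results needs reversible kernels.

For a fixed number of chains and reversible kernels, we show that the round trip rate is exactly an effective conductance (Theorem \ref{thm.var}). It follows that the ELE formula is correct up to a factor $(1+\rho)/(1-\rho)$, where $\rho$ is the rate at which the local kernels forget the energy (Theorem \ref{thm.bounds}). The order of this factor is sharp. It also follows that the non-reversible scheme dominates the reversible one for every target, every schedule and all positive semi-definite kernels (Theorem \ref{thm.dom}).

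\section{Parallel tempering}

Let $\pi^0$ be a probability measure on a standard Borel space $\X$. Let $V:\X\to\RR$ be a measurable function, the \emph{energy}, with $\pi^0(e^{-V})<\infty$. For $\beta\in[0,1]$ set $\pi^\beta(dx)\propto e^{-\beta V(x)}\pi^0(dx)$. The target is $\pi^1$. A \emph{schedule} is a sequence $0=\beta_0<\dots<\beta_N=1$, and we write
\[
\delta_n=\beta_{n+1}-\beta_n,\qquad \pi_n=\pi^{\beta_n},\qquad \Pi=\pi_0\otimes\dots\otimes\pi_N .
\]
Each \emph{level} $n$ has a $\pi_n$-invariant Markov kernel $K_n$, which may depend on $N$, and $K=K_0\otimes\dots\otimes K_N$. \emph{Edge} $n$ joins levels $n$ and $n+1$.

\subsection{Swapping strategies}

From a configuration $\bmx=(x_0,\dots,x_N)$, one iteration consists of two stages.
\begin{enumerate}
\item {\bf Swap stage}: select a parity. Independently for each edge $n$ of that parity, exchange $x_n$ and $x_{n+1}$ with probability
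$\alpha_n(\bmx)=1\wedge\exp\{\delta_n[V(x_{n+1})-V(x_n)]\}$.
\item {\bf Local stage}: update the configuration with $K$.
\end{enumerate}
The parities alternate in the non-reversible, or deterministic even-odd (DEO), scheme. They are independent and uniform in the reversible, or stochastic even-odd (SEO), scheme. As in \cite{Syed} we work at stationarity: the initial configuration has law $\Pi$ and the first parity is uniform.

A \emph{replica} is a state followed through its swaps and local moves. The \emph{round trip rate} $\tau$ is the expected number of replicas which, in a given iteration, leave level $0$ and go on to reach level $N$ before they return to level $0$. The upward and downward passages of a replica alternate, so $\tau$ is also the long-run expected number of round trips per iteration. We set
\[
s_n=\Pi(\alpha_n),\qquad r_n=1-s_n,\qquad E=\sum_{n=0}^{N-1} r_n/s_n .
\]

\subsection{Tuning of tempering algorithms}

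Under ELE the round trip rate equals
\begin{equation}\label{eq.ele}
\tau_0=\frac{1}{2+2E}\quad\text{(DEO)},\qquad\qquad \tau_0=\frac{1}{2N+2E}\quad\text{(SEO)};
\end{equation}
see \cite[Theorem 1]{Syed}, and \cite{NH} for the reversible case. As the schedule is refined, $E$ tends to the communication barrier
\[
\Lambda=\int_0^1\lambda(\beta)\,d\beta,\qquad \lambda(\beta)=\tfrac12\,\EE|V(X)-V(Y)|,\qquad (X,Y)\sim\pi^\beta\otimes\pi^\beta .
\]
For high-dimensional product targets with instantaneous local mixing, the optimal swap acceptance rate is $0.234$ for reversible tempering \cite{KK,ARR,RR14} and $0.387$ for non-reversible tempering \cite{RR25}; see also \cite{Lingenheil}. A non-reversible tempering algorithm with one replica is studied in \cite{BCB}.

Realistic local kernels are allowed in the spectral-gap bounds of \cite{WSHa,WSHb,Son,Rudzis}, but those results do not identify the round trip rate. In particular, \cite{WSHb} shows that a mode whose weight is small at some temperature slows the algorithm down. The picture of replicas flowing on a tree when the local dynamics is not ergodic appears, heuristically, in \cite{NH}. Theorem \ref{thm.rate} proves a statement of this kind for the non-reversible algorithm and identifies the resistances.

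\subsection{Predicting the round trip rate}\label{sec.predict}

We first describe the simplest multimodal case of our results. For a set $A\subseteq\X$ with $\pi^0(A)>0$, define
\begin{equation}\label{eq.lambdaA}
\lambda_A^\pm(\beta)=\EE\big[\big(\pm\{V(X)-V(Y)\}\big)_+\big],\qquad (X,Y)\sim\pi^\beta(\cdot\,|A)\otimes\pi^\beta .
\end{equation}
These are the rates at which a replica in $A$ is turned back when it moves up and down the ladder. Suppose that $\X$ is partitioned into finitely many modes, and that the local kernels mix within each mode and never leave it. The modes then behave as resistors in parallel:
\begin{equation}\label{eq.parallel}
\lim_{N\to\infty}\tau_{\deo}=\frac12\sum_A\frac1{\Res_A},\qquad
\Res_A=\frac{1}{\pi^1(A)}+\int_0^1\frac{\lambda_A^-(\beta)}{\pi^\beta(A)}\,d\beta .
\end{equation}
The following examples show that the ELE value is neither an upper nor a lower bound. In both, the local kernels resample exactly within the current mode. The calculations are in Section \ref{sec.examples} of the \emph{Supplementary Material}.

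\begin{example}\label{ex.slow}
Let $a>0$. There are two modes, on which $V=0$ and $V=-2a$ respectively, and the second has mass $1/(1+e^a)$ under $\pi^0$. Then $\Lambda<1$, so ELE predicts a limiting rate above $1/4$. The true limit is $1/(1+e^a)$.
\end{example}

\begin{example}\label{ex.fast}
Under $\pi^0$, let $V$ take the values $-a,0,a$ with probabilities $\frac14,\frac12,\frac14$, and let the modes be $\{V=0\}$ and $\{V\ne0\}$. The true limit is $1/(2+2\Lambda)+a^2/128+O(a^3)$ as $a\downarrow0$. Forbidding moves between the modes has increased the round trip rate.
\end{example}

\section{Many-chain regime}\label{sec.regime}

In this section and the next we consider the DEO scheme, with $\pi^0$ and $V$ fixed and $N\to\infty$.

\subsection{Path and schedule}

\begin{assumptions}\label{ass.path}
The function $V^2$ is integrable under $\pi^0$ and under $\pi^1$. There is a constant $c_0$ such that $\max_n\delta_n\le c_0/N$ for all $N$.
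\end{assumptions}

From now on $C$ denotes a finite constant that may change from line to line. It does not depend on $N$ or on the local kernels.

\subsection{The tree of modes}

At high temperature a local kernel may move freely between regions that it can no longer connect at low temperature. To model this, fix $0=\gamma_0<\dots<\gamma_J=1$ and finite measurable partitions $\Part_1,\dots,\Part_J$ of $\X$. Each partition refines the previous one, and every cell has positive $\pi^0$-mass. Set $\Part(\beta)=\Part_j$ for $\beta\in[\gamma_{j-1},\gamma_j)$ and $\Part(1)=\Part_J$. The levels that share a value of $j$ form a \emph{band}, and the \emph{modes} of level $n$ are the cells of $\Part(\beta_n)$. The \emph{single-mode case} is $J=1$ and $\Part_1=\{\X\}$.

\begin{assumptions}\label{ass.leak}
Let $\ell_n$ be the probability that $X\sim\pi_n$ and $X'\sim K_n(X,\cdot)$ lie in different modes of level $n$. Then $\sum_{n=1}^{N-1}\ell_n\to0$ as $N\to\infty$.
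\end{assumptions}

Nothing is assumed about $K_0$ and $K_N$, so $K_0$ may draw exactly from the reference.

\subsection{Local exploration}

A function $f$ is \emph{centred at level $n$} if $\pi_n(f\one_A)=0$ for every mode $A$ of that level. For $e=\pm1$ and $t\ge1$, the triple $(n,e,t)$ is \emph{admissible} if the levels $n,n-e,\dots,n-et$ lie in $\{1,\dots,N-1\}$ and in one band. Set
\[
\phi_N(t)=\sup\ \pi_{n-et}\big(\,|K_{n-e(t-1)}\cdots K_{n-e}K_nf|\,\big),
\]
where the supremum is over admissible $(n,e,t)$ and over $f$ centred at level $n$ with $|f|\le1$.

\begin{assumptions}\label{ass.mix}
$\lim_{t\to\infty}\limsup_{N\to\infty}\phi_N(t)=0$.
\end{assumptions}

No rate of mixing is required. The next result gives two sufficient conditions.

\begin{prop}\label{prop.mix}
Let Assumptions \ref{ass.path} hold. Then Assumptions \ref{ass.leak} and \ref{ass.mix} hold in each of the following cases.
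\begin{enumerate}
\item There is $\rho<1$ such that, for all $N$ and $0<n<N$, the kernel $K_n$ never leaves a mode and $\|K_nf\|_{L^2(\pi_n)}\le\rho\|f\|_{L^2(\pi_n)}$ for all $f$ centred at level $n$.
\item There is a single mode and $K_n=K^{\beta_n}$, for a family of $\pi^\beta$-invariant kernels $(K^\beta)_{\beta\in[0,1]}$ with the following property. For each $\beta$ and $\pi^0$-almost every $x$, in total variation, $K^{\beta'}(x,\cdot)\to K^\beta(x,\cdot)$ as $\beta'\to\beta$ and $(K^\beta)^t(x,\cdot)\to\pi^\beta$ as $t\to\infty$.
\end{enumerate}
\end{prop}

The second case covers one step of a Gaussian random walk Metropolis kernel for positive densities on $\RR^d$, with a step size that is continuous in $\beta$.

\section{Asymptotic analysis}\label{sec.asymp}

Tag a replica chosen uniformly at random. At the start of iteration $t$ let $I_t$ be its level and $X_t$ its state. Let $\epsilon_t=+1$ if $I_t$ has the selected parity and $\epsilon_t=-1$ otherwise, so that a swap with level $I_t+\epsilon_t$ is proposed. Write $Y_t$ for the state at that level, and $Z_t=(I_t,\epsilon_t,X_t)$. We call the pair $(I_t,\epsilon_t)$ a \emph{slot}. The configuration $\bmX_t$ and the slot form a stationary Markov chain whose law is the product of $\Pi$ and the uniform distribution. We extend it to $t\in\mathbb Z$ and denote its filtration by $(\FF_t)$.

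There is no neighbour in the boundary slots $\partial_0=(0,-1)$ and $\partial_1=(N,+1)$, where the replica simply reverses. We write $z\in\partial$ when the slot of $z$ is one of these two. For $z=(n,e,x)\notin\partial$, the rejection probability and its average over the neighbour are
\begin{equation}\label{eq.r}
r(z,y)=1-\exp\big\{-|\beta_{n+e}-\beta_n|\,\big(e[V(x)-V(y)]\big)_+\big\},\qquad
\bar r(z)=\int r(z,y)\,\pi_{n+e}(dy).
\end{equation}
The next slot is $(n+e,e)$ after an acceptance and $(n,-e)$ after a rejection.

The analysis rests on two averaging lemmas, proved in the \emph{Supplementary Material} together with the other results. The first averages out the neighbours and holds for arbitrary kernels.

\begin{lem}\label{lem.neigh}
Let Assumptions \ref{ass.path} hold. Let $\Delta$ be a measurable function with $|\Delta|\le1$. Set $D_t=N\Delta(Z_t)\{r(Z_t,Y_t)-\bar r(Z_t)\}$ if $Z_t\notin\partial$, and $D_t=0$ otherwise. Then $\EE[D_0^2]\le C$ and, for every $T\ge1$,
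\[
\EE\,\Big|\frac1T\sum_{t=0}^{T-1}D_t\Big|\le C\big(T^{-1/2}+TN^{-1/2}\big).
\]
\end{lem}

The second averages out the position of the tagged replica within its mode.

\begin{lem}\label{lem.own}
Let Assumptions \ref{ass.path} hold, let $(n,e,t)$ be admissible and let $f$ be centred at level $n$. Then
\[
N\,\EE\,\Big|\EE\big[f(X_t)\one\{(I_t,\epsilon_t)=(n,e)\}\,\big|\,\FF_0\big]\Big|
\le C\,\pi_n(f^2)^{1/2}\,\big\{\phi_N(t)+t/N\big\}^{1/2}.
\]
\end{lem}

\subsection{Reduction to one replica}

The \emph{single-replica chain} moves from $z=(n,e,x)\notin\partial$ to the slot $(n,-e)$ with probability $\bar r(z)$, and to $(n+e,e)$ otherwise. It then updates $x$ with the kernel of its new level. Let $p_N$ be the probability that this chain, started from $(0,+1,X)$ with $X\sim\pi^0$, reaches $\partial_1$ before $\partial_0$.

\begin{thm}\label{thm.single}
Let Assumptions \ref{ass.path} hold. For all local kernels, $|\tau_{\deo}-p_N/2|\le CN^{-1/6}$.
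\end{thm}

\subsection{Limiting round trip rate}

Let $\mu$ range over real vectors indexed by $\Part_J$ whose entries sum to one, and extend $\mu$ additively to the cells of the coarser partitions. Define
\begin{equation}\label{eq.R}
\Res=\min_\mu\Bigg\{\sum_{B\in\Part_J}\frac{\mu(B)^2}{\pi^1(B)}
+\int_0^1\sum_{A\in\Part(\beta)}\frac{\mu(A)^2\,\lambda_A^-(\beta)}{\pi^\beta(A)}\,d\beta\Bigg\}.
\end{equation}
By Thomson's principle \cite{DS}, this is the effective resistance between the two ends of a tree-shaped network. Each mode $A$ is a wire with resistance $\lambda_A^-(\beta)/\pi^\beta(A)$ per unit length, and each leaf $B$ ends in a resistor $1/\pi^1(B)$. It can be evaluated by the series and parallel laws.

\begin{thm}\label{thm.rate}
Let Assumptions \ref{ass.path}, \ref{ass.leak} and \ref{ass.mix} hold. Then
\[
\lim_{N\to\infty}\tau_{\deo}=\frac1{2\Res}.
\]
In particular, the limit is $1/(2+2\Lambda)$ in the single-mode case.
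\end{thm}

When $J=1$ this is \eqref{eq.parallel}. If the law of $V$ under $\pi^0(\cdot\,|B)$ is the same for all $B\in\Part_J$, then $\pi^\beta(A)=\pi^0(A)$ and $\lambda^-_A=\lambda$ for every mode $A$. The Cauchy-Schwarz inequality then gives $\Res=1+\Lambda$. Thus the ELE formula survives for modes that the energy cannot tell apart, as in label switching.

\subsection{Scaling limit}

Identify the circle $\mathbb T=\RR/2\mathbb Z$ with $[-1,1]$. Set $\theta_t=\epsilon_tI_t/N\in\mathbb T$, so that a replica that is never rejected goes round the circle at constant speed.

\begin{thm}\label{thm.pdmp}
Let Assumptions \ref{ass.path} and \ref{ass.mix} hold with a single mode. Suppose that $\beta_n=G(n/N)$ for a continuously differentiable increasing bijection $G$ of $[0,1]$. Then $(\theta_{\lfloor Nu\rfloor})_{u\ge0}$ converges weakly, in the Skorokhod topology, to the Markov process on $\mathbb T$ with uniform initial law and generator
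\[
\A h(\theta)=h'(\theta)+G'(|\theta|)\,\lambda\big(G(|\theta|)\big)\,\{h(-\theta)-h(\theta)\}.
\]
\end{thm}

This is the piecewise-deterministic limit obtained under ELE in \cite{Syed}.

\section{Optimising the efficiency}\label{sec.finite}

In high dimensions the algorithm is often run with rejection rates of order one, so that the regime of Section \ref{sec.regime} is not reached. In this section the schedule is arbitrary, both schemes are considered, and Assumptions \ref{ass.path}--\ref{ass.mix} are dropped. We assume instead that each $K_n$ is $\pi_n$-reversible.

\subsection{A variational formula}

Let $\Omega$ be the set of triples $(\bmx,n,e)$ with $n,n+e\in\{0,\dots,N\}$. Give it the product of $\Pi$ and counting measure, and write $\bra{\cdot,\cdot}$ for the inner product of $L^2(\Omega)$. We think of the slots $(n,+1)$ and $(n+1,-1)$ as the two ends of edge $n$. Let $b$ be the indicator of $\{n=0\}$, so that $\bra{b,b}=1$.

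Let $S$ be the Markov operator that performs a swap stage with the parity of the edge $\{n,n+e\}$. It sends the slot to $(n+e,-e)$ if the swap on that edge is accepted, and leaves it unchanged otherwise. On each edge, $S$ is a product of commuting Metropolis kernels, so it is self-adjoint. Let $L$ be the local stage, killed at the two extreme levels: $Lf=0$ for $n\in\{0,N\}$, and otherwise
\[
Lf(\bmx,n,e)=Kf(\bmx,n,-e)\ \ \text{(DEO)},\qquad
Lf(\bmx,n,e)=\tfrac12\sum_{e'=\pm1}Kf(\bmx,n,e')\ \ \text{(SEO)},
\]
with $K$ acting on $\bmx$. This is also a self-adjoint contraction. Finally, write $\Gamma(P)=(1+P)(1-P)^{-1}$ for an operator $P$ of norm less than one.

\begin{thm}\label{thm.var}
For reversible kernels and either scheme, $\tau=\lim_{\zeta\uparrow1}\tau(\zeta)$, where
\begin{align}
1/\tau(\zeta)&=\min\big\{\bra{j,\Gamma(\zeta S)j}+\bra{j,\Gamma(\zeta L)j}\;:\;\bra{b,j}=1\big\},\label{eq.thomson}\\
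\tau(\zeta)&=\min\big\{\bra{g,\Gamma(-\zeta S)g}+\bra{f,\Gamma(-\zeta L)f}\;:\;f+g=b\big\}.\label{eq.dirichlet}
\end{align}
\end{thm}

These are a Thomson and a Dirichlet principle. Such principles for general non-reversible chains involve an additional optimisation \cite{GL}. The simpler form here comes from the alternation of two self-adjoint operators, a structure that was used to compare asymptotic variances in \cite{MDO,Andrieu,AL}.

\subsection{Accuracy of the ELE formula}

Set $a_n=\alpha_n/s_n-1$, and with $|K|=(K^2)^{1/2}$ define
\[
c_n=\sum_{k\ge1}\Pi\big(a_n\,|K|^ka_n\big)\in[0,\infty],\qquad \kappa=4\tau_0\sum_{n=0}^{N-1}c_n ,
\]
where $\tau_0$ is given by \eqref{eq.ele}. For positive semi-definite kernels, $s_n^2c_n$ is the sum of the autocovariances of $\alpha_n$ at positive lags when the chains run without swapping. Let $\rho\in[0,1]$ be the smallest number such that $\|K_n^kf\|_{L^2(\pi_n)}\le\rho^k\|f\|_{L^2(\pi_n)}$ for all $n$ and $k$, and for all $f\in L^2(\pi_n)$ that have mean zero and depend only on the energy. ELE is the case $\rho=0$, and $1-\rho$ is at least the smallest absolute spectral gap of the local kernels.

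\begin{thm}\label{thm.bounds}
For reversible kernels, either scheme and any schedule,
\[
\frac{1}{1+\kappa}\le\frac{\tau}{\tau_0}\le1+\kappa,\qquad\text{and}\qquad 1+\kappa\le\frac{1+\rho}{1-\rho}.
\]
If Assumptions \ref{ass.path} also hold, then $\kappa\le C\rho/\{(1-\rho)N\}$.
\end{thm}

\begin{example}\label{ex.gauss}
Let $\pi^0=\mathbf N(0,1)$ and $V(x)=-mx$, so that $\pi^\beta=\mathbf N(\beta m,1)$. Let $K_n$ be the Gaussian autoregression with coefficient $\rho\in[0,1)$. For either scheme,
\begin{equation}\label{eq.gauss}
\tau\le\frac{2}{m^2}\Big\{1+(N-1)\frac{1-\rho}{1+\rho}\Big\}.
\end{equation}
Take $m=N$ and a uniform schedule. The rejection rates then do not depend on $N$, and $\tau_0$ is of order $1/N$. Hence $\limsup_N\tau/\tau_0$ is at most a universal multiple of $(1-\rho)/(1+\rho)$, which matches the lower bound in Theorem \ref{thm.bounds}.
\end{example}

\subsection{Comparison of the two schemes}

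\begin{thm}\label{thm.dom}
Suppose that every $K_n$ is reversible and positive semi-definite. For every path and every schedule,
\[
\frac1{\tau_{\seo}}\ge\frac1{\tau_{\deo}}+2(N-1).
\]
\end{thm}

By \eqref{eq.ele}, equality holds under ELE. No mixing is assumed here, and an even number of steps of any reversible kernel satisfies the hypothesis.

\subsection{Tuning guidelines}

Theorem \ref{thm.dom} supports the use of the DEO scheme however poor the local kernels are. By Theorem \ref{thm.bounds}, a schedule that maximises $\tau_0$ per unit cost attains at least a fraction $\{(1-\rho)/(1+\rho)\}^2$ of the best true rate per unit cost, if $\rho$ is a bound valid for all the schedules compared. Using $k$ local steps per iteration replaces $\rho$ by $\rho^k$. For product targets with product kernels whose factors have a uniform absolute spectral gap, $\rho$ is bounded away from one uniformly in the dimension. The rules $0.234$ and $0.387$ then become accurate after a number of local steps that does not grow with the dimension.

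The limit in Theorem \ref{thm.rate} does not depend on the schedule. Within the model of Section \ref{sec.regime}, a gap between the observed rate and $1/(2+2E)$ that persists as $N$ grows therefore indicates modes with different energy distributions. Closing it requires a change of the path or of the moves between modes.

\section{Discussion}

The three main conclusions of \cite{Syed} do not need ELE. Domination holds for all positive semi-definite reversible kernels, and the limiting rate and scaling limit hold for mixing kernels. When the kernels separate modes, $1+\Lambda$ must be replaced by the resistance \eqref{eq.R}.

All our results concern the stationary algorithm. The tree of modes is an idealisation, in which movement between two regions is either fast or negligible on the time scale of a round trip. Intermediate rates are covered by Theorems \ref{thm.single} and \ref{thm.var}, but we have no closed formula for them. We do not expect the exponent $1/6$ to be sharp. Finally, Theorem \ref{thm.bounds} is in general uninformative when the energy distinguishes modes that the kernels cannot connect. A finite-$N$ version of Theorem \ref{thm.rate} with good dependence on the dimension remains open.

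\appendix

\section*{Supplementary Material}

Section \ref{sec.proofs} proves the lemmas and theorems in the order in which they were stated. Section \ref{sec.technical} proves Proposition \ref{prop.mix} and gives the calculations for the examples.

\section{Proofs}\label{sec.proofs}

We write $\|\nu\|_{\rm TV}=\sup_{|f|\le1}|\nu(f)|$. Since $e^{-\beta V}\le1+e^{-V}$, we have $\pi^\beta\le C(\pi^0+\pi^1)$. Under Assumptions \ref{ass.path}, dominated convergence therefore gives $\sup_\beta\pi^\beta(V^2)<\infty$ and
\[
\frac{d}{d\beta}\pi^\beta(g)=-\mathrm{Cov}_{\pi^\beta}(g,V)\qquad\text{whenever } |g|\le1+|V|.
\]
Consequently, for such $g$,
\begin{equation}\label{eq.basic}
|\pi_{n+1}(g)-\pi_n(g)|\le C/N,\qquad \|\pi_{n+1}-\pi_n\|_{\rm TV}\le C/N,\qquad r_n\le C/N .
\end{equation}
For each mode $A$, the function $\beta\mapsto\pi^\beta(A)$ is positive and continuously differentiable, and $\lambda_A^\pm$ are continuous. Since $\lambda^+_A-\lambda^-_A=\pi^\beta(V|A)-\pi^\beta(V)$, we also have
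\begin{equation}\label{eq.weights}
\frac{d}{d\beta}\,\frac1{\pi^\beta(A)}=\frac{\lambda_A^+(\beta)-\lambda_A^-(\beta)}{\pi^\beta(A)} .
\end{equation}

The two lemmas use the following coupling. Represent $K_n(x,\cdot)$ as the law of $F_n(x,U)$ with $U$ uniform, and give each replica its own independent sequence of uniform variables from time $0$ onwards. The \emph{free dynamics} uses the same initial configuration, parities and uniform variables, but accepts every swap. Conditionally on $(I_0,\epsilon_0)$, the free replicas have deterministic levels and independent states.

A true replica agrees with its free version until a swap is rejected, in the true dynamics, at one of the (edge, time) pairs visited by the free version. Conditionally on $(I_0,\epsilon_0)$ the true configuration has law $\Pi$ at all times $t\ge0$. By \eqref{eq.basic}, a rejection at any given (edge, time) pair therefore has conditional probability at most $C/N$.

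\subsection{Proof of Lemma \ref{lem.neigh}}

By \eqref{eq.r}, $Nr(z,y)$ is a $c_0$-Lipschitz function of $V(y)$. Hence, for every $z=(n,e,x)\notin\partial$,
\begin{equation}\label{eq.condvar}
N^2\int\{r(z,y)-\bar r(z)\}^2\,\pi_{n+e}(dy)\le c_0^2\,\Var_{\pi_{n+e}}(V)\le C .
\end{equation}
Given $Z_0$, the law of $Y_0$ is $\pi_{I_0+\epsilon_0}$, so $\EE[D_0^2]\le C$. Let $\bar D=T^{-1}\sum_{t<T}D_t$. Stationarity and Jensen's inequality give $\EE[\bar D^2]\le C$.

Condition on $(I_0,\epsilon_0)=(n,e)$ with $2T\le n\le N-2T$. The other values have total probability at most $CT/N$. In the free dynamics the tagged replica is at level $n+et$ at time $t$. Its neighbour at that time is the replica that started at level $k=n+e(2t+1)$ and moves in direction $-e$. These are different replicas for different $t$. Their states $\tilde Y_0,\dots,\tilde Y_{T-1}$ at the meeting times are therefore independent, and independent of the free tagged path $(\tilde Z_t)$.

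The law of $\tilde Y_t$ is $\pi_kK_{k-e}\cdots K_{k-et}$. By invariance and \eqref{eq.basic}, it is within $Ct/N$ of $\pi_{n+e(t+1)}$ in total variation. Using a separate maximal coupling for each $t$, we obtain variables $\hat Y_t\sim\pi_{n+e(t+1)}$ which are independent of each other and of $(\tilde Z_t)$. They equal $\tilde Y_t$ for all $t<T$, except with probability $CT^2/N$.

The $T+1$ free replicas involved visit at most $T(T+1)$ (edge, time) pairs. So, outside an event of probability at most $CT^2/N$, we have $(Z_t,Y_t)=(\tilde Z_t,\hat Y_t)$ for all $t<T$. Let $\hat D$ be defined as $\bar D$, with $(\tilde Z_t,\hat Y_t)$ in place of $(Z_t,Y_t)$. Given $(\tilde Z_t)$, it is an average of $T$ independent centred variables, whose variances are bounded by \eqref{eq.condvar}. Thus $\EE|\hat D|\le CT^{-1/2}$. Applying the Cauchy-Schwarz inequality on the exceptional events gives
\[
\EE|\bar D|\le CT^{-1/2}+\EE[\bar D^2]^{1/2}\,(CT^2/N)^{1/2}. \eqno\square
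\]

\subsection{Proof of Lemma \ref{lem.own}}

Suppose first that $|f|\le M$. The events $H=\{(I_0,\epsilon_0)=(n-et,e)\}$ and $H'=\{(I_t,\epsilon_t)=(n,e)\}$ both have probability $1/(2N+2)$. Let $H''\subseteq H\cap H'$ be the event that $H$ occurs and that the tagged replica has its next $t$ swaps accepted. Then $\PP(H'\setminus H'')=\PP(H\setminus H'')\le Ct/N^2$. On $H''$ the state $X_t$ equals its free version $\tilde X_t$, so
\[
\EE\big|f(X_t)\one_{H'}-f(\tilde X_t)\one_H\big|\le CMt/N^2 .
\]
Moreover $\EE[f(\tilde X_t)\one_H|\FF_0]=\one_H\,K_{n-e(t-1)}\cdots K_nf(X_0)$, and $X_0\sim\pi_{n-et}$ given $H$. The left-hand side in the lemma is therefore at most $CM\{\phi_N(t)+t/N\}$.

For general $f$, let $f_M$ be $f\one\{|f|\le M\}$ minus its conditional mean on each mode. Then $f_M$ is centred at level $n$, $|f_M|\le2M$ and $\pi_n(|f-f_M|)\le2\pi_n(f^2)/M$. Given $H'$, the state $X_t$ has law $\pi_n$. We obtain the bound $CM\{\phi_N(t)+t/N\}+\pi_n(f^2)/M$, and it remains to optimise over $M>0$. \hfill$\square$

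\subsection{Proof of Theorem \ref{thm.single}}

We label the replica by the last end of the ladder that it visited, as is done numerically in \cite{KTHT}. Let $\xi_t=1$ if its last visit to $\partial$ at or before time $t$ was to $\partial_0$, and $\xi_t=0$ otherwise. A replica enters level $0$ through $\partial_0$ and level $N$ through $\partial_1$. Counting upward passages when they are completed gives
\[
\tau_{\deo}=(N+1)\,\PP(\xi_0=1,\ Z_1\in\partial_1).
\]

Let $h(n,e,x)$ be any bounded measurable function that equals $0$ on $\partial_0$ and $1$ on $\partial_1$. Then $\xi_1h(Z_1)=\xi_0h(Z_1)-\xi_0\one\{Z_1\in\partial_1\}$, and stationarity yields
\[
\EE\big[\xi_0\{h(Z_1)-h(Z_0)\}\big]=\PP(\xi_0=1,\ Z_1\in\partial_1).
\]
On $\{Z_0\in\partial_1\}$ we have $\xi_0=0$. The event $\{Z_0\in\partial_0\}$ has probability $1/(2N+2)$, and on it $\xi_0=1$ and $Z_1=(0,+1,X_1)$ with $X_1\sim\pi^0$. Hence
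\begin{equation}\label{eq.flux}
\tau_{\deo}=\frac12\int h(0,+1,x)\,\pi^0(dx)+(N+1)\,\EE[\xi_0\eta_0],
\end{equation}
where $\eta_t=\one\{Z_t\notin\partial\}\,\EE[h(Z_{t+1})-h(Z_t)\,|\,\FF_t]$.

Next, let $D_t$ be as in Lemma \ref{lem.neigh}. The label can change only at a visit to $\partial$, so it is constant on $\{0,\dots,T-1\}$ except with probability $T/N$. Since $\EE[\xi_0D_0]=T^{-1}\sum_{t<T}\EE[\xi_tD_t]$, the lemma and the Cauchy-Schwarz inequality give $|\EE[\xi_0D_0]|\le C(T^{-1/2}+TN^{-1/2})$. Taking $T=\lceil N^{1/3}\rceil$,
\begin{equation}\label{eq.xiD}
|\EE[\xi_0D_0]|\le CN^{-1/6}.
\end{equation}

Now let $h(z)$ be the probability that the single-replica chain started at $z$ reaches $\partial_1$ before $\partial_0$. The first term in \eqref{eq.flux} is $p_N/2$. Off $\partial$, the function $h$ is harmonic for the single-replica chain, so $\eta_0=\Delta(Z_0)\{r(Z_0,Y_0)-\bar r(Z_0)\}$ with
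\[
\Delta(n,e,x)=K_nh(n,-e,\cdot)(x)-K_{n+e}h(n+e,e,\cdot)(x)\in[-1,1].
\]
The result follows from \eqref{eq.flux} and \eqref{eq.xiD}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm.rate}}\label{sec.proof.rate}

We apply \eqref{eq.flux} to a harmonic function of the limiting network. Constants may now depend on the partitions.

\subsubsection{The test function}

The quadratic form in \eqref{eq.R} is positive definite, so it has a unique minimiser $\mu$. For a mode $A$, write $A_u$ for the cell of $\Part(u)$ that contains it, when there is one. The Lagrange condition states that
\[
\frac{\mu(B)}{\pi^1(B)}+\int_0^1\frac{\mu(B_u)\,\lambda^-_{B_u}(u)}{\pi^u(B_u)}\,du
\]
has the same value for all $B\in\Part_J$. Multiplying by $\mu(B)$ and summing shows that this value is $\Res$. For $A\in\Part_j$ and $\beta\in[\gamma_{j-1},\gamma_j]$, define
\[
h_A^-(\beta)=\frac1\Res\int_0^\beta\frac{\mu(A_u)\,\lambda^-_{A_u}(u)}{\pi^u(A_u)}\,du,\qquad
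h_A^+(\beta)=h_A^-(\beta)+\frac{\mu(A)}{\Res\,\pi^\beta(A)} .
\]
A cell that belongs to several partitions is treated as a separate mode in each band. These functions are continuously differentiable, and by \eqref{eq.weights} they satisfy
\begin{equation}\label{eq.ode}
e\,(h_A^e)'+\lambda_A^e\,(h_A^{-e}-h_A^e)=0,\qquad e=\pm1 .
\end{equation}
At a branching point $\gamma_j$, if $A\in\Part_j$ and $B$ ranges over the cells of $\Part_{j+1}$ contained in $A$, then
\begin{equation}\label{eq.junction}
h_B^-(\gamma_j)=h_A^-(\gamma_j),\qquad \sum_B\pi^{\gamma_j}(B|A)\,h_B^+(\gamma_j)=h_A^+(\gamma_j).
\end{equation}
Set $h(n,e,x)=h_A^e(\beta_n)$, where $A$ is the mode of level $n$ that contains $x$. Then $h=0$ on $\partial_0$, and $h=1$ on $\partial_1$ by the Lagrange condition. Also $\int h(0,+1,x)\,\pi^0(dx)=1/\Res$. By \eqref{eq.flux}, it remains to show that $N\EE[\xi_0\eta_0]\to0$.

\subsubsection{Expansion of the generator}

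Suppose that $Z_0\notin\partial$. If the swap stage leaves the replica at level $0$ or $N$, its new slot is in $\partial$, where $h$ does not depend on $x$. At any other level, the local stage changes $h$ only if it changes the mode. After the swap stage the level is uniform and independent of the configuration, which has law $\Pi$. The local stage therefore contributes at most $C\sum_{0<n<N}\ell_n$ to $N\EE|\eta_0|$, and this vanishes by Assumptions \ref{ass.leak}. So, for $Z_0=z=(n,e,x)\notin\partial$ and $r=r(z,Y_0)$, we may replace $\eta_0$ by
\[
\tilde\eta_0=(1-r)\{h(n+e,e,x)-h(z)\}+r\,\Delta(z),\qquad \Delta(z)=h(n,-e,x)-h(z).
\]

Call the slot $(n,e)$ \emph{ordinary} if $n$ and $n+e$ lie in the same band. For such a slot let $\delta=|\beta_{n+e}-\beta_n|$, and let $A$ be the mode containing $x$. By \eqref{eq.ode} and uniform continuity,
\[
h(n+e,e,x)-h(z)=-\delta\,\lambda_A^e(\beta_n)\,\Delta(z)+o(1/N),
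\]
uniformly in $z$. The product of this increment with $r$ has conditional expectation $O(N^{-2})$ given the slot. The inequality $|1-e^{-u}-u|\le u^2/2$ for $u\ge0$, together with the first bound in \eqref{eq.basic}, gives
\[
\pi_n\big(\bar r(n,e,\cdot)\,\big|\,A\big)=\delta\,\lambda_A^e(\beta_n)+O(N^{-2}).
\]
Hence, on ordinary slots,
\begin{equation}\label{eq.expansion}
N\tilde\eta_0=N\Delta(z)\{r-\bar r(z)\}+f_{n,e}(x)+o_{L^1}(1),
\end{equation}
where
\[
f_{n,e}(x)=N\Delta(z)\big\{\bar r(z)-\pi_n\big(\bar r(n,e,\cdot)\,|\,A\big)\big\}.
\]
The function $\Delta(n,e,\cdot)$ is bounded and constant on modes, and $N\bar r(z)\le C(1+|V(x)|)$. So $f_{n,e}$ is centred at level $n$ and $\pi_n(f_{n,e}^2)\le C$.

\subsubsection{Averaging on the ordinary slots}

The first term in \eqref{eq.expansion} contributes $O(N^{-1/6})$ to $N\EE[\xi_0\eta_0]$, by \eqref{eq.xiD}. For the second term, fix $t\ge1$ and use stationarity to evaluate its contribution at time $t$. All but $O(t)$ of the ordinary slots satisfy $t<n<N-t$ and have $(n,e,t)$ admissible. Each of the remaining slots contributes $O(1/N)$.

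If $t<n<N-t$ and $I_t=n$, the replica cannot have visited $\partial$ since time $0$. Then $\xi_t=\xi_0$, which is $\FF_0$-measurable. Applying Lemma \ref{lem.own} to each of these slots and summing, the second term contributes at most
\[
C\{\phi_N(t)+t/N\}^{1/2}+Ct/N .
\]

\subsubsection{Averaging at the branching points}

For large $N$, each $\gamma_j$ with $0<j<J$ lies in $(\beta_n,\beta_{n+1}]$ for one edge $n$. The slots $(n,+1)$ and $(n+1,-1)$ of these edges are the only ones that are not ordinary. Each has probability $1/(2N+2)$, so it suffices to show that the conditional expectation of $\xi_0\tilde\eta_0$ given the slot is small. The terms containing $r$ contribute $O(1/N)$ to it.

For the slot $(n+1,-1)$, the first identity in \eqref{eq.junction} gives $h(n,-1,x)-h(n+1,-1,x)=O(1/N)$. For the slot $(n,+1)$, let $x\in B\subseteq A$ with $A\in\Part_j$ and $B\in\Part_{j+1}$. Then
\[
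h(n+1,+1,x)-h(n,+1,x)=h_B^+(\gamma_j)-h_A^+(\gamma_j)+O(1/N).
\]
By the second identity in \eqref{eq.junction} and by \eqref{eq.basic}, this is within $O(1/N)$ of a bounded function centred at level $n$. For fixed $t$ and large $N$, the triple $(n,+1,t)$ is admissible and $t<n<N-t$. As in the previous step, Lemma \ref{lem.own} bounds the conditional expectation by $C\{\phi_N(t)+t/N\}^{1/2}+O(1/N)$.

Altogether, $\limsup_N|N\EE[\xi_0\eta_0]|\le C\limsup_N\phi_N(t)^{1/2}$ for every $t$. Letting $t\to\infty$ and using Assumptions \ref{ass.mix} proves that $\tau_{\deo}\to1/(2\Res)$. In the single-mode case $\mu(\X)=1$ and $\lambda^-_\X=\lambda$, so $\Res=1+\Lambda$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm.pdmp}}

Except at a rejection, $\theta_t$ moves by at most $1/N$ per iteration. We have $\EE[r(Z_t,Y_t)^2;Z_t\notin\partial]\le C/N^2$. Fix a horizon $U$, a stopping time bounded by $NU$, and $\varepsilon\in(0,1)$. By the Cauchy-Schwarz inequality, the expected number of rejections in the $\lceil\varepsilon N\rceil$ iterations after the stopping time is at most
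\[
\lceil\varepsilon N\rceil^{1/2}\Big(\sum_{t\le N(U+2)}\EE[r(Z_t,Y_t)^2;Z_t\notin\partial]\Big)^{1/2}\le C_U(\varepsilon+1/N)^{1/2}.
\]
So increments over vanishing time intervals that begin at bounded stopping times tend to zero in probability. As $\mathbb T$ is compact, Aldous's criterion \cite{Aldous} gives tightness.

Let $h\in C^1(\mathbb T)$ and $\Delta(Z_t)=h(-\theta_t)-h(\theta_t)$. We have $N|\beta_{n+e}-\beta_n|=G'(n/N)+o(1)$ uniformly, and the boundary slots have probability $O(1/N)$. The calculation that gave \eqref{eq.expansion} therefore gives
\[
N\,\EE[h(\theta_{t+1})-h(\theta_t)\,|\,\FF_t]=\A h(\theta_t)+D_t+f_{I_t,\epsilon_t}(X_t)+o_{L^1}(1).
\]
Here $D_t$ and $f_{n,e}$ are defined from $\Delta$ as before, and vanish on $\partial$.

Let $u<v$, and let $\chi$ be $\FF_{\lfloor Nu\rfloor}$-measurable with $|\chi|\le1$. Multiply the display by $\chi/N$, take expectations, and sum over $\lfloor Nu\rfloor\le t<\lfloor Nv\rfloor$. The sum of the terms $D_t$ tends to zero by Lemma \ref{lem.neigh}, applied to consecutive blocks of length $\lceil N^{1/3}\rceil$. For the terms $f_{I_t,\epsilon_t}(X_t)$, fix $T$, discard the first $T$ of them, and condition the others on $\FF_{t-T}$. By Lemma \ref{lem.own}, the limit superior of their sum is at most $C(v-u)\limsup_N\phi_N(T)^{1/2}$ in absolute value, which vanishes as $T\to\infty$.

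Every limit point thus solves the martingale problem for $(\A,C^1(\mathbb T))$ with uniform initial law. The operator $\A$ is the generator of the rotation plus a bounded jump generator with continuous rate, so it generates a Feller semigroup. The martingale problem for a Feller generator has a unique solution \cite[Chapter 4, Theorem 4.1]{EK}, and the result follows. \hfill$\square$

\subsection{Proof of Theorem \ref{thm.var}}

Start a replica in the slot $(0,+1)$, with configuration drawn from $\Pi$, and observe its level after each swap stage. The probability that it is seen at level $0$ before it is seen at level $N$ is
\[
q=\sum_{k\ge0}\bra{b,(SL)^kSb}.
\]
By the Poincar\'e recurrence theorem it is almost surely seen at level $0$ at some time. So $1-q$ is the probability that it leaves level $0$ immediately and reaches level $N$ before returning. In a given iteration the slot $(0,+1)$ is occupied with probability $1/2$, independently of the configuration. Hence $\tau=(1-q)/2$.

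For $0<\zeta<1$ the operator $M_\zeta=\Gamma(\zeta S)+\Gamma(\zeta L)$ is bounded, self-adjoint and bounded below by a positive constant. Direct multiplication shows that
\[
(1-\zeta S)\,M_\zeta\,(1-\zeta L)=2(1-\zeta^2SL).
\]
Since $L$ is self-adjoint and $Lb=0$,
\[
\tau(\zeta):=\bra{b,M_\zeta^{-1}b}=\tfrac12\bra{b,(1-\zeta^2SL)^{-1}(b-\zeta Sb)}
=\tfrac12\Big(1-\sum_{k\ge0}\zeta^{2k+1}\bra{b,(SL)^kSb}\Big).
\]
This tends to $\tau$ as $\zeta\uparrow1$, by monotone convergence.

Formula \eqref{eq.thomson} is the Cauchy-Schwarz inequality for the form $\bra{\cdot,M_\zeta\,\cdot}$, with equality at $j=M_\zeta^{-1}b/\tau(\zeta)$. For \eqref{eq.dirichlet}, note that $\Gamma(P)^{-1}=\Gamma(-P)$. If $f+g=b$, then for every $j$,
\[
2\bra{b,j}-\bra{j,M_\zeta j}\le\bra{g,\Gamma(-\zeta S)g}+\bra{f,\Gamma(-\zeta L)f}.
\]
Take $j=M_\zeta^{-1}b$, for which the left-hand side is $\tau(\zeta)$. Equality holds when $g=\Gamma(\zeta S)j$ and $f=\Gamma(\zeta L)j$. \hfill$\square$

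\subsection{Proof of Theorem \ref{thm.bounds}}

Let $\sigma=0$ for DEO and $\sigma=1$ for SEO, so that $1/\tau_0=2+2E+2\sigma(N-1)$. We may assume that $\kappa<\infty$. On the two slots of edge $n$ define
\[
u=\frac{e}{2s_n},\qquad a=e\,a_n .
\]
On that edge $Su=(1-2\alpha_n)u$, and so
\[
(1-S)u=e+a,\qquad (1+S)u=e\,r_n/s_n-a .
\]
Since $\Pi(\alpha_n(1-\alpha_n))=r_ns_n-\Var_\Pi(\alpha_n)$ and $\|a\|^2=2\sum_n\Pi(a_n^2)$,
\begin{equation}\label{eq.Scost}
\bra{u,(1-S^2)u}=\sum_n\frac{2\,\Pi(\alpha_n(1-\alpha_n))}{s_n^2}=2E-\|a\|^2 .
\end{equation}
By the spectral theorem and dominated convergence, for any $w\in L^2(\Omega)$,
\begin{equation}\label{eq.Slimit}
\lim_{\zeta\uparrow1}\bra{(1\mp S)w,\,\Gamma(\pm\zeta S)(1\mp S)w}=\bra{w,(1-S^2)w}.
\end{equation}

Split each function on $\Omega$ into its \emph{mean}, obtained by integrating over $\bmx$, and the remainder. The two parts are orthogonal, and the splitting is preserved by $L$. At an interior level, $L$ acts as $K$ on functions that are even in $e$. On odd functions it acts as $-K$ for DEO and as $0$ for SEO. At levels $0$ and $N$ it is $0$. In all cases $\Gamma(\pm\zeta L)\preceq\Gamma(\zeta|K|)=1+2\sum_{k\ge1}\zeta^k|K|^k$, where $|K|$ acts on each slot separately. The function $a$ has mean zero, and
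\begin{equation}\label{eq.Lcost}
\bra{a,\Gamma(\pm\zeta L)a}\le\|a\|^2+4\sum_nc_n .
\end{equation}

\emph{Lower bound on $\tau$.} Take $j=(1-S)u=e+a$ in \eqref{eq.thomson}, noting that $\bra{b,j}=1$. Its mean is $e$. As $\zeta\uparrow1$, the mean contributes to $\bra{j,\Gamma(\zeta L)j}$ the amount $1$ at each extreme level and $2\sigma$ at each interior level. Adding \eqref{eq.Scost} and \eqref{eq.Lcost}, the terms $\|a\|^2$ cancel, and
\[
1/\tau\le2+2\sigma(N-1)+2E+4\sum_nc_n=(1+\kappa)/\tau_0 .
\]

\emph{Upper bound on $\tau$.} Take $g=\psi+\tau_0(1+S)u$ and $f=b-g$ in \eqref{eq.dirichlet}, where $\psi$ is constant on each edge. Then $S\psi=\psi$, so $g=(1+S)(\psi/2+\tau_0u)$. By \eqref{eq.Scost} and \eqref{eq.Slimit}, the first term in \eqref{eq.dirichlet} tends to $\tau_0^2(2E-\|a\|^2)$.

The mean $\bar g$ satisfies $\bar g(n,+1)-\bar g(n+1,-1)=2\tau_0r_n/s_n$. Choose the $N$ values of $\psi$ so that $\bar g(0,+1)=1-\tau_0$, and $\bar g(n,-1)-\bar g(n,+1)=2\sigma\tau_0$ for $0<n<N$. Then
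\[
\bar g(N,-1)=1-\tau_0\{1+2E+2\sigma(N-1)\}=\tau_0 .
\]
The mean of $f$ is thus $\tau_0$ at level $0$ and $-\tau_0$ at level $N$. At each interior level it is a constant plus $\sigma\tau_0e$. The constant is fixed by $L$, so its contribution vanishes as $\zeta\uparrow1$. In the limit the mean of $f$ contributes $\tau_0^2\{2+2\sigma(N-1)\}$. The remainder of $f$ is $\tau_0a$, and \eqref{eq.Lcost} gives
\[
\tau\le\tau_0^2\Big(1/\tau_0+4\sum_nc_n\Big)=\tau_0(1+\kappa).
\]

\emph{Bounds on $\kappa$.} Assume that $\rho<1$. By the definition of $\rho$, mean-zero functions of the energy lie in the spectral subspace of $K_n$ for $[-\rho,\rho]$. The function $a_n$ has mean zero and depends only on $V(x_n)$ and $V(x_{n+1})$. Taking tensor products, its spectral measure for $K$ is supported in $[-\rho,\rho]$, and so
\[
c_n\le\frac{\rho}{1-\rho}\,\frac{\Var_\Pi(\alpha_n)}{s_n^2}.
\]
As $0\le\alpha_n\le1$, we have $\Var_\Pi(\alpha_n)\le r_ns_n$. Hence $\kappa\le4\tau_0E\rho/(1-\rho)\le2\rho/(1-\rho)$.

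Finally, $\alpha_n$ is a $\delta_n$-Lipschitz function of $V(x_{n+1})-V(x_n)$. Under Assumptions \ref{ass.path} this gives $\Var_\Pi(\alpha_n)\le C/N^2$, while $s_n\ge1/2$ for $N\ge N_0$ by \eqref{eq.basic}. This proves the last claim for $N\ge N_0$. For $N<N_0$ it follows from the previous bound. \hfill$\square$

\subsection{Proof of Theorem \ref{thm.dom}}

We may assume that $\tau_{\seo}>0$. Let $j_\zeta$ attain the minimum in \eqref{eq.thomson} for the SEO scheme, and let $\bar j_\zeta$ be its mean. The value of the minimum stays bounded as $\zeta\uparrow1$.

If $v$ is a unit vector fixed by a self-adjoint contraction $P$, then $\bra{j,\Gamma(\zeta P)j}\ge\frac{1+\zeta}{1-\zeta}\bra{j,v}^2$. The indicator of an edge is fixed by $S$, and the indicator of an interior level is fixed by $L$. Therefore
\[
\bar j_\zeta(n,+1)+\bar j_\zeta(n+1,-1)\to0\quad(0\le n<N),\qquad
\bar j_\zeta(n,+1)+\bar j_\zeta(n,-1)\to0\quad(0<n<N).
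\]
Since $\bar j_\zeta(0,+1)=1$, it follows that $\bar j_\zeta(n,e)\to e$ for every slot.

The two schemes have the same $S$, and their operators $L$ differ only on odd functions at interior levels. There,
\[
\Gamma(\zeta L_{\seo})-\Gamma(\zeta L_{\deo})=1-\Gamma(-\zeta K)=2\zeta K(1+\zeta K)^{-1}.
\]
This operator is positive semi-definite because $K$ is, and it multiplies functions that do not depend on $\bmx$ by $2\zeta/(1+\zeta)$. Using $j_\zeta$ as a test function in \eqref{eq.thomson} for the DEO scheme,
\[
\frac1{\tau_{\seo}(\zeta)}\ge\frac1{\tau_{\deo}(\zeta)}
+\frac{2\zeta}{1+\zeta}\sum_{n=1}^{N-1}\frac{\{\bar j_\zeta(n,+1)-\bar j_\zeta(n,-1)\}^2}{2}.
\]
The last term tends to $2(N-1)$ as $\zeta\uparrow1$. \hfill$\square$

\section{Proof of technical results}\label{sec.technical}

\subsection{Proof of Proposition \ref{prop.mix}}

In both cases $\ell_n=0$ for $0<n<N$, so only Assumptions \ref{ass.mix} need proof. Fix $t$, an admissible triple $(n,e,t)$, and $f$ centred at level $n$ with $|f|\le1$.

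In the first case, set $f_0=f$ and $f_{i+1}=K_{n-ei}f_i$, so that $|f_i|\le1$. By \eqref{eq.basic}, for $i\le t$ the $L^2$ norms and the means on each mode of such functions agree under $\pi_n$ and $\pi_{n-ei}$ up to $o(1)$, uniformly as $N\to\infty$. The kernel $K_{n-ei}$ preserves the mean on each mode under $\pi_{n-ei}$. By induction, the means of $f_i$ on the modes are $o(1)$ and $\|f_i\|_{L^2(\pi_n)}\le\rho^i+o(1)$. Hence $\limsup_N\phi_N(t)\le\rho^t$.

In the second case, a telescoping sum and the invariance of $\pi^\beta$ give
\[
\int\big\|K^{u_1}\cdots K^{u_t}(x,\cdot)-(K^\beta)^t(x,\cdot)\big\|_{\rm TV}\,\pi^\beta(dx)
\le\sum_{i=1}^t\int\big\|K^{u_i}(x,\cdot)-K^\beta(x,\cdot)\big\|_{\rm TV}\,\pi^\beta(dx).
\]
The right-hand side tends to zero as all $u_i\to\beta$. Consequently
\[
\Psi_t(\beta)=\int\big\|(K^\beta)^t(x,\cdot)-\pi^\beta\big\|_{\rm TV}\,\pi^\beta(dx)
\]
is continuous in $\beta$. Passing to subsequences along which $\beta_n$ converges also shows that $\limsup_N\phi_N(t)\le\sup_\beta\Psi_t(\beta)$. The functions $\Psi_t$ decrease pointwise to zero as $t\to\infty$, and by Dini's theorem they do so uniformly. \hfill$\square$

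\subsection{Calculations for the examples}\label{sec.examples}

\emph{Example \ref{ex.slow}.} On the mode $A=\{V=0\}$ we have $\lambda_A^-=0$, so $\Res_A=1/\pi^1(A)=1+e^a$. On the other mode $B$ we have $\lambda_B^+=0$, so \eqref{eq.weights} gives $\Res_B=1/\pi^0(B)=1+e^a$. Also $\lambda(\beta)=2a\,\pi^\beta(A)\pi^\beta(B)=\frac{d}{d\beta}\pi^\beta(B)$, and so $\Lambda=\pi^1(B)-\pi^0(B)<1$.

\medskip\noindent
\emph{Example \ref{ex.fast}.} Let $A=\{V=0\}$ and $B=\{V\ne0\}$. With $u=\beta a$, the values $-a,0,a$ have probabilities proportional to $e^u/2,\ 1,\ e^{-u}/2$ under $\pi^\beta$. Equations \eqref{eq.lambdaA} and \eqref{eq.parallel} give
\begin{align*}
\Res_A&=1+\cosh a+\int_0^a\frac{e^{-u}}2\,du=2+\frac a2+\frac{a^2}4+O(a^3),\\
\Res_B&=1+\frac1{\cosh a}+\int_0^a\frac{1+e^u}{2\cosh^2u}\,du=2+a-\frac{a^2}4+O(a^3),\\
\Lambda&=\int_0^a\frac{\cosh u+1/2}{(1+\cosh u)^2}\,du=\frac{3a}8+O(a^3).
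\end{align*}
Thus $\Res_A^{-1}+\Res_B^{-1}=1-\frac{3a}8+\frac{5a^2}{32}+O(a^3)$, while $(1+\Lambda)^{-1}=1-\frac{3a}8+\frac{9a^2}{64}+O(a^3)$. Half of the difference is $a^2/128+O(a^3)$.

\medskip\noindent
\emph{Example \ref{ex.gauss}.} Take $g(\bmx,n,e)=1-x_n/m$ in \eqref{eq.dirichlet}. A swap does not alter the state of the tagged replica, so $Sg=g$ and the first term vanishes as $\zeta\uparrow1$. At levels $0$ and $N$, the function $f=b-g$ equals $x_0/m$ and $(x_N-m)/m$ respectively, and each contributes $m^{-2}$. At an interior level, $f$ is a constant plus $(x_n-\beta_nm)/m$. The latter is an eigenfunction of $L$ with eigenvalue $\rho$ and squared norm $2m^{-2}$. In the limit each interior level therefore contributes $2m^{-2}(1-\rho)/(1+\rho)$, which proves \eqref{eq.gauss}.

\end{document}
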